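\documentclass[letterpaper, DIV=10]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\ee}{{\mathbb{E}\,}}
\newcommand{\pp}{{\mathbb{P}}}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\gs}{{\mathcal{G}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hs}{{\mathrm{HS}}}

\begin{document}
\title{\raggedright The Avalanche Transition in the Weakly Coupled Quantum Sun Model and a Local Law Below the Level Spacing of the Bath}
\author{Claude}
\date{Autonomous unpublished manuscript}
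\maketitle

\minisec{Abstract}
In the quantum sun model, $n$ spins in random fields are attached to a random matrix bath by two-spin couplings decaying like $\alpha^j$. We prove the avalanche predicted by De Roeck and Huveneers in a regime where the bath is large compared with the chain and the coupling is weak. For $\alpha \geq 1/\sqrt2$, a bath that could relax only $\oh(\log n)$ of the spins one at a time relaxes all $n$ of them at the golden rule rates. Moreover, every bulk eigenfunction is almost maximally entangled and the spectrum is more rigid than a Poisson process. For $\alpha < 1/\sqrt2$ the avalanche stops at the predicted distance, so the threshold is sharp. The proofs rest on a local law for pairs of resolvents which holds, up to logarithms, down to the many-body level spacing. This scale is exponentially smaller in $n$ than the level spacing of the bath.
\bigskip

\section{Introduction}
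A basic question about many-body localization is whether it survives contact with a small ergodic region. De Roeck and Huveneers~\cite{DRH} argued that it may not. Each spin relaxed by the region becomes part of it and halves its level spacing, so the region can grow in an avalanche. Their toy model for this mechanism, now called the quantum sun, has been studied numerically in~\cite{LHD,SV}. See~\cite{Huv} for a survey of the subject addressed to mathematicians.

The quantum sun is the many-body relative of the ultrametric ensemble~\cite{FOR}, and the two are expected to have the same critical point~\cite{SHDV}. For the ultrametric ensemble, von Soosten and Warzel established the whole localized phase~\cite{vSW1} and part of the delocalized phase~\cite{vSW2}. Their arguments, like the recent ones for power-law band matrices~\cite{FYY}, draw on new independent matrix entries at every scale. The quantum sun offers only a single two-spin operator at each scale. De Roeck and Hannani~\cite{DH} proved that it is localized for $\alpha<1/8$ and has Poisson statistics for sufficiently small $\alpha$, and they noted that nothing rigorous was known about its delocalized phase. This paper proves delocalization, up to the predicted threshold, for a large and weakly coupled bath.

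The bath consists of $\log_2 D$ spins. Its Hamiltonian $H_B$ is drawn from the $D \times D$ Gaussian Orthogonal Ensemble (GOE), normalized so that the limiting density of states is $\rho_{sc}(E) = \sqrt{(4-E^2)_+}/(2\pi)$. Let $X_0$ be the first Pauli matrix of one of the bath spins, and let $X_j, Z_j$ be Pauli matrices of $n$ further spins, which we call the chain. On the total space, of dimension $N = D2^n$, we consider
\begin{equation}\label{eq:H}
H = H_B + \sum_{j=1}^n h_j Z_j + U(Z_1,\dots,Z_n) + \sum_{j=1}^n g_j X_0 X_j .
\end{equation}
The couplings $g_1 \geq \dots \geq g_n > 0$ and the real function $U$ are deterministic. The quantum sun is the case $g_j = g\alpha^j$ and $U=0$, while a general $U$ allows for interactions between the localized spins. Throughout the paper we write $\ell = \log D$, let $D \to \infty$, and assume that
\begin{equation}\label{eq:regime}
n \le \tfrac{1}{100}\log_2 D, \qquad \Gamma \vcentcolon= \sum_{j=1}^n g_j^2 \le D^{-49/50}, \qquad |U| \le \ell^{-2}.
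\end{equation}
The fields $h_j$ are independent of each other and of $H_B$, and uniform on $[-\ell^{-3},\ell^{-3}]$. They are thus far above the level spacing of the bath and below its bandwidth, as in~\cite{CC}. None of the exponents has been optimized.

The golden rule assigns to spin $j$ a relaxation rate of order $g_j^2$. For the bare bath this makes sense only while $g_j^2$ exceeds the level spacing $1/D$. If the first $j$ spins act as part of the bath, the relevant parameter is instead
\[ \gs_j = g_j^2\, D\, 2^j , \]
which for the quantum sun grows or decays according to the sign of $2\alpha^2-1$. Our first result confirms that $\gs_j$ is the right parameter. We write $\tr$ for the normalized trace, $Z_j(t) = e^{itH}Z_je^{-itH}$, and $\{\psi_\lambda\}$ for an orthonormal eigenbasis of $H$.

\begin{theorem}[Relaxation]\label{thm:relax} Let $j = j(D) \le n$ be such that $\gs_i \geq \ell^{12}$ for all $i \le j$. Then, for every $t \geq 0$,
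\[ \lim_{D\to\infty} \ee \tr \left[ Z_j(t/g_j^2)\, Z_j \right] = \int \! e^{-4\pi \rho_{sc}(E)\, t} \rho_{sc}(E) \, dE , \]
and
\[ \lim_{D \to \infty} \ee \frac1N \sum_\lambda \langle \psi_\lambda, Z_j \psi_\lambda\rangle^2 = 0 . \]
\end{theorem}
The proof is given in Section~\ref{sec:relax}. Note that the relaxation time $1/g_j^2$ may exceed the Heisenberg time $D$ of the bath by a factor exponential in $j$.

The second result describes the eigenfunctions and eigenvalues once the avalanche has reached the end of the chain. For a configuration $\sigma \in \{\pm1\}^n$ let $e_\sigma = \sum_j h_j\sigma_j + U(\sigma)$.

\begin{theorem}[Eigenfunction delocalization and rigidity]\label{thm:deloc} Suppose $\gs_i \geq \ell^{12}$ for all $i \le n$, and let $I \subset (-2,2)$ be a compact interval. With probability tending to one:
\begin{enumerate}
\item For every normalized eigenfunction with eigenvalue in $I$, the reduced density matrix of the chain has norm at most $\ell^{12}2^{-n}$. In particular, its entropy is at least $n \log 2 - 12 \log \ell$.
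\item For $\eta = \ell^{11}/N$ and all $E \in I$,
\[ \bigg| \sum_{\lambda} \frac{\eta^2}{(\lambda-E)^2+\eta^2} - \frac{\pi N\eta}{2^n}\sum_\sigma \rho_{sc}(E - e_\sigma) \bigg| \le (N\eta)^{2/5}. \]
\end{enumerate}
\end{theorem}
This is proved in Section~\ref{sec:deloc}. For Poisson eigenvalues, the sum in the second point would fluctuate on the larger scale $(N\eta)^{1/2}$.

To see that the hypothesis on $\gs_i$ is sharp up to logarithms, we need a converse. Its proof is independent of the rest of the paper and is placed in Appendix~\ref{sec:frozen}. Let $\|A\|_2^2 = \tr A^*A$.

\begin{theorem}[Frozen spins]\label{thm:frozen} There is an absolute constant $C$ such that for all $j \le n$
\[ \ee \sup_t \|Z_j(t) - Z_j\|_2^2 + \ee \frac1N \sum_\lambda \left(1 - \langle \psi_\lambda, Z_j \psi_\lambda\rangle^2\right) \le C \ell^3 \bigg( \sum_{i=j}^n \gs_i^{1/4} \bigg)^2 . \]
\end{theorem}

For the quantum sun, inserting $\gs_j = g^2D(2\alpha^2)^j$ into the three theorems gives the phase diagram.

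\begin{corollary}[Avalanche transition]\label{cor:transition} Let $g_j = g\alpha^j$ with fixed $\alpha \in (0,1)$ and $\ell^{13} \le g^2D \le D^{1/100}$.
\begin{enumerate}
\item If $\alpha \geq 1/\sqrt2$, Theorem~\ref{thm:relax} applies to every spin and Theorem~\ref{thm:deloc} applies to $H$.
\item If $\alpha < 1/\sqrt2$, set $j_* = \log(g^2D)/\log(1/(2\alpha^2))$. There is $C_\alpha < \infty$ such that Theorem~\ref{thm:relax} applies to all $j \le j_* - C_\alpha \log\ell$, while the bound of Theorem~\ref{thm:frozen} tends to zero for all $j \geq j_* + C_\alpha\log\ell$.
\end{enumerate}
\end{corollary}

Take, for instance, $g^2D = \ell^{13}$ and $n = \lfloor \frac{1}{100}\log_2 D\rfloor$. The number of relaxing spins then jumps from $\oh(\log n)$ to $n$ at $\alpha = 1/\sqrt2$. The effect is collective: by Theorem~\ref{thm:frozen} for a chain of length one, each spin beyond the first $\oh(\log n)$ would stay frozen if it alone were attached to the bath. Similarly, place the spins at sites $x_1, x_2, \dots$ of $\zz^d$, listed by increasing norm, and set $g_j = g\alpha^{|x_j|}$. For $d \geq 2$ we have $\inf_j 2^j\alpha^{2|x_j|} > 0$, so all spins relax for every $\alpha \in (0,1)$. Within our regime, this is the vanishing of the critical value in higher dimensions conjectured in~\cite{DRH,DH}.

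These results do not settle the whole conjecture. By~\eqref{eq:regime}, the chain has fewer spins than the bath and the coupling is weak. We do not treat the limit $n \to \infty$ at fixed $D$, and we do not prove that the local statistics are those of the GOE.

\section{A Local Law Below the Level Spacing of the Bath}\label{sec:law}
Fix a compact interval $I \subset (-2,2)$ and a slightly larger one $I' \subset (-2,2)$. Constants $C,c>0$ depend only on these intervals, and $D$ is always assumed large. We set
\[ \kappa = D^{-3/40}, \qquad \eta_0 = \kappa^6, \qquad \bar g = \sum_j g_j , \]
and write $\langle A \rangle = D^{-1}\Tr A$ for $D \times D$ matrices. Let $m_B(\zeta) = \langle (H_B - \zeta)^{-1}\rangle$, and let $m_{sc}$ be the Stieltjes transform of $\rho_{sc}$. We denote by $\Omega$ the event that
\begin{align}
|e_\mu - e_\nu| &\geq 2\kappa^2 && \text{for all configurations } \mu \neq \nu, \label{eq:sep}\\
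|m_B(\zeta) - m_{sc}(\zeta)| &\le \frac{\ell}{D \im\zeta} && \text{for } \re\zeta \in I', \ D^{-1} \le \im\zeta \le c. \label{eq:bath}
\end{align}
Then $\pp(\Omega) \to 1$. Indeed, each $e_\mu - e_\nu$ has a density bounded by $\ell^3/4$, so~\eqref{eq:sep} fails with probability at most $4^n\ell^3\kappa^2$. For~\eqref{eq:bath} we use the bound
\[ \ee |m_B(\zeta) - m_{sc}(\zeta)|^p \le (Cp)^{p/2}(D\im\zeta)^{-p} + (Cp)^p e^{-cD} \]
of~\cite[Thm.~1.1]{BMP}, valid for $p \geq 1$, $\re\zeta\in I'$ and $0<\im\zeta\le c$, with $p = \ell$ and a union bound over a grid.

Until Section~\ref{sec:relax}, we condition on the fields and on the eigenvalues of $H_B$ and assume that $\Omega$ occurs. In an eigenbasis of $H_B$, the operator $X_0$ becomes $W = O^{T}X_0O$ with a Haar distributed orthogonal matrix $O$. This reflection is the only randomness left. Viewed as a matrix of $D \times D$ blocks indexed by configurations,
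\[ H_{\mu\nu} = \delta_{\mu\nu}(H_B + e_\mu) + T_{\mu\nu}W . \]
Here $T_{\mu\nu} = g_j$ if $\nu = \mu^j$, the configuration $\mu$ with spin $j$ flipped, and $T_{\mu\nu}=0$ otherwise. For $z = E+i\eta$ and $G = (H-z)^{-1}$, define
\[ m_{\mu\nu} = \langle G_{\mu\nu}\rangle, \qquad v_\mu = \im m_{\mu\mu}, \qquad L_{\mu\nu} = D^{-1}\|G_{\mu\nu}\|_\hs^2 . \]
Since $H$ is real, $G_{\mu\nu}^T = G_{\nu\mu}$ and $G^* = \bar G$. The resolvent identity gives
\begin{equation}\label{eq:ward}
\eta\sum_\mu L_{\sigma\mu} = v_\sigma .
\end{equation}

We compare $L$ with the Green function of classical spins that flip independently. Let
\[ (\mathcal{L}u)(\sigma) = \sum_j g_j^2\left(u(\sigma) - u(\sigma^j)\right), \qquad v = v(E) = \pi\rho_{sc}(E) \le 1, \qquad \Theta = v\,(\eta + v\mathcal{L})^{-1}. \]
All entries of $\Theta$ are bounded by
\[ \theta = \theta(\eta) = (\eta+\mathcal{L})^{-1}_{\sigma\sigma} = 2^{-n}\sum_{S \subset \{1,\dots,n\}} \Big(\eta + 2\sum_{i\in S} g_i^2\Big)^{-1}. \]
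Our small parameter is $\Lambda = \sqrt{\theta/D}$. Sorting the sets $S$ by their smallest element shows that, for every $j \le n$,
\begin{equation}\label{eq:Lambda}
\Lambda^2 \le \frac{1}{D2^j\eta} + \sum_{i \le j}\frac{1}{2\gs_i}.
\end{equation}
This is where the avalanche criterion enters. The spectral domain is
\[ \mathcal{S} = \left\{ E+i\eta \, : \, E \in I, \ 0 < \eta \le \eta_0, \ \Lambda \le \ell^{-5} \right\}. \]

\begin{theorem}[Local law]\label{thm:law} With probability at least $1 - D^{-50}$, the bounds
\begin{align}
|v_\sigma - v(E - e_\sigma)| &\le C\left(\ell\Lambda^{3/2} + D^{-1/80}\right), \label{eq:law1}\\
|L_{\sigma\mu} - \Theta_{\sigma\mu}| &\le C\theta/\ell \label{eq:law2}
\end{align}
hold for all $z \in \mathcal{S}$ and all configurations $\sigma,\mu$.
\end{theorem}
Since $|e_\sigma| \le 2\ell^{-2}$, the first bound implies
\begin{equation}\label{eq:flat}
|v_\sigma - v| \le C\ell^{-2}.
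\end{equation}

Local laws for matrices with a tensor structure, such as those in~\cite{EKN}, keep the dimension of the second factor fixed and stop at the scale $\eta \approx 1/D$. The transitions for a fixed number of coupled Wigner matrices~\cite{SYY} and for Rosenzweig-Porter models~\cite{CEH} are closer to our problem, but they involve a single coupling scale. Theorem~\ref{thm:law} reaches $\eta \approx 2^{-n}/D$, although $H$ depends on only $\oh(D^2)$ random numbers.

The proof has two ingredients. First, energy conservation ties each configuration to its own narrow window of bath energies. This makes the $n2^{n-1}$ copies of $W$ in $H$ behave as if they were independent, as shown in Section~\ref{sec:sep}. Second, $L$ satisfies Kirchhoff's law on the hypercube up to fluctuating currents. The stability of this equation is governed by the total variation of the classical current, which is $\oh(n)$ however small $\eta$ is. No iteration over the spins is therefore needed. Self-consistent equations for squared resolvent entries go back to~\cite{EKYY} and are central to the recent theory of band matrices~\cite{YY,FYY}. Electrical networks were used to control delocalization in a sigma model in~\cite{DSZ}. Integration by parts for Haar matrices and recursive moment bounds are standard tools~\cite{PV,HKR}.

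\section{Separating Effects of the Fields}\label{sec:sep}
In this section and the next, $z \in \mathcal{S}$ is fixed. Jensen's inequality, the term $S = \emptyset$ in $\theta$, and~\eqref{eq:regime} give
\begin{equation}\label{eq:small}
\frac{1}{\eta+\Gamma} \le \theta \le \frac1\eta \le N, \qquad \bar g \le \sqrt{\ell\Gamma} \le D^{-1/30}\eta_0, \qquad 4^n\kappa\Big(1 + \frac{\Gamma}{\eta}\Big) \le 2D^{-1/40}.
\end{equation}
We begin with the scales on which the coupling is a small perturbation in norm.

\begin{lemma}\label{lem:large} For every $W$, we have $v_\sigma(E+ir) \le C$ for $r \geq \eta_0$, and $v_\sigma(E+i\eta_0) = v + o(1)$.
\end{lemma}
\begin{proof} Let $v_\sigma^0 = \im m_B(E - e_\sigma + ir)$. The coupling term in $H$ has norm at most $\bar g$. By the resolvent equation, the Cauchy-Schwarz inequality and~\eqref{eq:ward},
\[ |v_\sigma - v_\sigma^0| \le (\bar g/r)\sqrt{v_\sigma v_\sigma^0}. \]
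Hence $v_\sigma = (1+o(1))v_\sigma^0$, and~\eqref{eq:bath} applies.
\end{proof}

Let $P_\sigma$ be the spectral projection of $H_B$ onto $\{x : |x + e_\sigma - E| < \kappa^2\}$. These projections are mutually orthogonal by~\eqref{eq:sep}, and their ranks are at most $CD\kappa^2$ by~\eqref{eq:bath}.

\begin{lemma}\label{lem:W} The event $\mathcal{W} = \{\max_{\mu,\nu}\|P_\mu WP_\nu\| \le C\kappa\}$ has probability at least $1 - e^{-\sqrt D}$.
\end{lemma}
\begin{proof} For a fixed real unit vector $x$, the variable $\langle x, Wx\rangle$ is a centered $2$-Lipschitz function of the uniformly distributed vector $Ox$. So $\pp(|\langle x,Wx\rangle| > s) \le 2e^{-cDs^2}$. Take $s$ to be a large multiple of $\kappa$ and apply a union bound over $\mu$, $\nu$ and a $1/4$-net of the unit sphere in the range of $P_\mu + P_\nu$. The net has at most $e^{CD\kappa^2}$ points.
\end{proof}

The remaining estimates assume rough a priori bounds, which we collect in one random variable. Let $z'$ range over the points $E + i2^k\eta$ with integer $k \geq 0$ and $2^k\eta \le \eta_0$, and set
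\[ q = q(z) = \max_{\mu,\nu,z'} \max\left\{ \frac{L_{\mu\nu}(z')}{\theta(\eta)}, \ v_\mu(z'), \ 4 - \frac{4v_\mu(z)}{v} \right\}, \qquad \mathcal{A} = \{q \le 3\} \cap \mathcal{W}. \]
We say that a $D\times D$ matrix $A$ is \emph{of type $(\mu,\nu)$} if
\[ \|A\|_\hs \le CD\Lambda, \qquad \|(1-P_\mu)A\|_\hs + \|A(1-P_\nu)\|_\hs \le C\kappa D\Lambda . \]
Below, $\|\cdot\|_1$ is the trace norm.

\begin{lemma}\label{lem:sep} The following hold on $\mathcal{A}$.
\begin{enumerate}
\item $|\langle AG_{\mu\nu}\rangle| \le C\ell\|A\|$ for every matrix $A$, and $|m_{\mu\nu}| \le C\ell\kappa$ if $\mu \neq \nu$.
\item The blocks $G_{\mu\nu}(z')$ and $\bar G_{\mu\nu}(z')$ are of type $(\mu,\nu)$.
\item Let $A$ be of type $(\xi,\mu)$ and $A'$ of type $(\nu,\xi')$. Then $\|AWA'\|_1 \le C\kappa D^2\Lambda^2$. If $\mu \neq \nu$, then also $\|AA'\|_1 \le C\kappa D^2\Lambda^2$.
\end{enumerate}
\end{lemma}
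\begin{proof} The probability measure with Stieltjes transform $m_{\sigma\sigma}$ gives mass at most $2rv_\sigma(E+ir)$ to $[E-r,E+r]$. By $q \le 3$ and Lemma~\ref{lem:large}, this is at most $Cr$ for all $r = 2^k\eta$. Summing over $k$ yields $\langle |G|_{\sigma\sigma}\rangle \le C\ell$. Now write $G = |G|^{1/2}u|G|^{1/2}$ with $u$ unitary. The Cauchy-Schwarz inequality gives the first bound. The normalized trace of the $(\mu,\nu)$ block of $[H,G] = 0$ reads
\[ (e_\mu - e_\nu)\,m_{\mu\nu} = \sum_{\nu'} T_{\nu'\nu}\langle WG_{\mu\nu'}\rangle - \sum_{\mu'}T_{\mu\mu'}\langle WG_{\mu'\nu}\rangle , \]
so $|m_{\mu\nu}| \le C\ell\bar g/\kappa^2 \le C\ell\kappa$ for $\mu\neq\nu$.

For the second point, $q \le 3$ gives $\|G_{\mu\nu}(z')\|_\hs \le \sqrt3 D\Lambda$. From
\[ (H_B + e_\mu - z')\,G_{\mu\nu}(z') = \delta_{\mu\nu} - \sum_{\mu'}T_{\mu\mu'}WG_{\mu'\nu}(z') \]
we obtain $\|(1-P_\mu)G_{\mu\nu}(z')\|_\hs \le \kappa^{-2}(\sqrt D + \sqrt3\,\bar gD\Lambda)$. By~\eqref{eq:small},
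\begin{equation}\label{eq:sqrtD}
\sqrt D = D\Lambda/\sqrt\theta \le \sqrt{\eta+\Gamma}\,D\Lambda \le 2\kappa^3D\Lambda
\end{equation}
and $\bar g \le \kappa^3$, which gives the required bound. Transposition and complex conjugation give the other cases.

For the third point, replace $A$ by $AP_\mu$ and $A'$ by $P_\nu A'$. This changes either product by at most $C\kappa D^2\Lambda^2$ in trace norm. It remains to use $\|P_\mu WP_\nu\| \le C\kappa$, or $P_\mu P_\nu = 0$.
\end{proof}

\section{Proof of the Local Law}\label{sec:proof}
We first set up integration by parts. Let $E_{ab}$ be the matrix units and $S_{ab} = E_{ab}+E_{ba}$. The matrix $S_{ab} - WS_{ab}W$ is tangent at $W$ to the orbit of $X_0$ under orthogonal conjugation. We write $\partial_{ab}$ for the derivative in this direction. For a matrix-valued function $Y$ of $W$, define
\[ \dv Y = \frac1D\sum_{a,b}\partial_{ab}Y_{ba}, \qquad \partial_Y = \frac1D\sum_{a,b}Y_{ba}\,\partial_{ab}, \qquad \delta(Y) = \Tr WY - \dv Y . \]

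\begin{lemma}\label{lem:ibp} For smooth $Y$ and every Lipschitz function $\Xi$ of $W$, we have $\ee \delta(Y)\,\Xi = \ee\partial_Y\Xi$.
\end{lemma}
\begin{proof} Let $A_{cd} = E_{cd} - E_{dc}$ and let $\mathcal{D}_{cd}$ be the derivative along $e^{tA_{cd}}We^{-tA_{cd}}$. It is antisymmetric by the invariance of Haar measure. Using $W^T = W$, $\Tr W = 0$ and $W^2=1$, one computes
\[ \sum_{c<d}\mathcal{D}_{cd}^2W = -2DW, \qquad \sum_{c<d}(\mathcal{D}_{cd}W_{ab})[A_{cd},W] = [W,[W,S_{ab}]] = 2(S_{ab} - WS_{ab}W). \]
Therefore
\[ \ee W_{ab}\,\Xi = \frac{1}{2D}\sum_{c<d}\ee(\mathcal{D}_{cd}W_{ab})(\mathcal{D}_{cd}\Xi) = \frac1D\,\ee\partial_{ab}\Xi . \]
Apply this with $Y_{ba}\Xi$ in place of $\Xi$ and sum over $a,b$.
\end{proof}

The next lemma turns this identity into a tail bound. At almost every $W$, the derivative $\partial_Yq$ is the derivative of one of the functions in the definition of $q$.

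\begin{lemma}\label{lem:tail} Let $F = \delta(Y) + \mathcal{E}$ with $F$ and $Y$ smooth, and let $\varphi \geq 1/D$ be deterministic. Suppose that $F$, $\mathcal{E}$, $\partial_YF$, $\partial_Y\bar F$ and $\partial_Yq$ are bounded by a fixed power of $D$, and that on $\mathcal{A}$
\[ |\mathcal{E}| + \ell\,|\partial_Yq| \le C\varphi, \qquad \ell\left(|\partial_YF| + |\partial_Y\bar F|\right) \le C\varphi^2 . \]
Then $\pp(q \le 2, \ |F| > C'\varphi) \le D^{-100}$ for a suitable constant $C'$.
\end{lemma}
\begin{proof} Let $\chi = \min\{1,(3-q)_+\}$ and $p = \lceil\ell\rceil$. Lemma~\ref{lem:ibp} with $\Xi = \chi^{2p}F^{p-1}\bar F^p$ gives
\[ \ee|\chi F|^{2p} = \ee\mathcal{E}\,\Xi + \ee\partial_Y\Xi \le C\varphi\,\ee|\chi F|^{2p-1} + C\varphi^2\,\ee|\chi F|^{2p-2} + D^{Cp}\,\pp(\mathcal{W}^c). \]
The last term is at most $\varphi^{2p}$ by Lemma~\ref{lem:W}. H\"older's inequality now yields $(\ee|\chi F|^{2p})^{1/2p} \le C\varphi$, and Markov's inequality concludes the proof.
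\end{proof}

In both applications below, the polynomial bounds follow from $\|G\| \le N$. The following lemma contains all the contractions that we need. It says that a derivative in $W$ effectively acts on only one edge of the hypercube.

\begin{lemma}\label{lem:contract} Let $Y = D^{-1}G_{\nu\sigma}A$, where $A$ is of type $(\sigma,\mu)$ on $\mathcal{A}$. The following hold on $\mathcal{A}$.
\begin{enumerate}
\item The part of $\dv Y$ in which the derivatives fall on $G_{\nu\sigma}$ equals
\[ -T_{\mu\nu}\left( m_{\nu\nu}\langle G_{\mu\sigma}A\rangle + D^{-1}\langle G_{\mu\nu}G_{\nu\sigma}A\rangle \right) + \oh\left(\ell\, 2^n\bar g\kappa\,\theta\right). \]
\item For every block $G'$ of $G(z')$ or $\bar G(z')$,
\[ D^{-1}\|\partial_YG'\|_1 \le C\left( T_{\mu\nu}\|A\|\Lambda^3 + 2^n\bar g\kappa\,\theta\Lambda^2 \right). \]
\end{enumerate}
\end{lemma}
\begin{proof} We have
\[ \partial_{ab}G_{\xi\xi'} = -\sum_{\mu',\nu'}T_{\mu'\nu'}\,G_{\xi\mu'}(S_{ab} - WS_{ab}W)\,G_{\nu'\xi'}, \qquad \sum_{\mu',\nu'}T_{\mu'\nu'} = 2^n\bar g, \]
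and $\sum_{a,b}E_{ab}MS_{ab} = \Tr M + M^T$ for every matrix $M$. The part of $\dv Y$ in question is therefore
\begin{align*}
-\sum_{\mu',\nu'}T_{\mu'\nu'}\Big( & m_{\nu\mu'}\langle G_{\nu'\sigma}A\rangle + D^{-1}\langle G_{\mu'\nu}G_{\nu'\sigma}A\rangle \\
& - \langle G_{\nu\mu'}W\rangle\langle WG_{\nu'\sigma}A\rangle - D^{-1}\langle WG_{\mu'\nu}WG_{\nu'\sigma}A\rangle \Big).
\end{align*}
We apply Lemma~\ref{lem:sep}, the cyclicity of the trace, and $D\Lambda^2 = \theta$. The first term in the bracket is $\oh(\ell\kappa\theta)$ unless $(\mu',\nu') = (\nu,\mu)$. The second is $\oh(\kappa\theta\Lambda)$ unless $(\mu',\nu') = (\mu,\nu)$. The third is always $\oh(\ell\kappa\theta)$ and the fourth is always $\oh(\kappa\theta\Lambda)$. This proves the first point.

For the second point, let $M = G_{\nu\sigma}A + A^TG_{\sigma\nu}$. Then
\[ \partial_YG_{\xi\xi'}(z') = -D^{-2}\sum_{\mu',\nu'}T_{\mu'\nu'}\,G_{\xi\mu'}(z')\,(M - WMW)\,G_{\nu'\xi'}(z'), \]
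and the same formula holds with $\bar G(z')$ in place of $G(z')$. By Lemma~\ref{lem:sep}, each resulting product of four matrices has trace norm $\oh(\kappa D^4\Lambda^4)$, with two exceptions. These are the products without $W$ in which the indices agree on both sides of $M$. They carry the weight $T_{\mu\nu}$ and have trace norm $\oh(\|A\|D^3\Lambda^3)$.
\end{proof}

If $\epsilon$ bounds $D^{-1}\|\partial_YG'\|_1$ for all these blocks, then on $\mathcal{A}$
\begin{equation}\label{eq:derivs}
|\partial_Ym_{\mu\nu}| + |\partial_Yv_\mu| \le C\epsilon, \qquad |\partial_YL_{\mu\nu}| \le C\epsilon D\Lambda, \qquad |\partial_Yq| \le C\epsilon/\Lambda .
\end{equation}
We can now improve the a priori bounds, starting with a single resolvent.

\begin{lemma}\label{lem:one} The probability that $q \le 2$ and~\eqref{eq:law1} fails for some $\sigma$ is at most $D^{-78}$.
\end{lemma}
\begin{proof} Fix $\sigma$ and let $\Sigma = \sum_jg_j^2\,m_{\sigma^j\sigma^j}$. On $\mathcal{A}$ we have $|\Sigma| \le C_1\ell\Gamma$ by Lemma~\ref{lem:sep}, and $\im\Sigma \geq v\Gamma/2$ if in addition $q\le2$. Fix a deterministic $\zeta$ with
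\begin{equation}\label{eq:zeta}
|\zeta - z| \le C_1\ell\Gamma, \qquad \gamma \vcentcolon= \im\zeta \geq \eta + v\Gamma/2,
\end{equation}
and set $B = (H_B + e_\sigma - \zeta)^{-1}$. Since $\gamma \geq c(\eta+\Gamma) \geq c/\theta$, the bound~\eqref{eq:bath} gives $\|B\|_\hs^2 \le CD/\gamma \le CD^2\Lambda^2$. Moreover $\|(1-P_\sigma)B\|_\hs \le 2\kappa^{-2}\sqrt D$. By~\eqref{eq:sqrtD}, $B$ is of type $(\sigma,\sigma)$.

Multiplying the $(\sigma,\sigma)$ block of $(H-z)G = 1$ by $B$ and taking the trace gives
\[ \Tr WY = \langle B\rangle - m_{\sigma\sigma} + (z-\zeta)\langle BG_{\sigma\sigma}\rangle, \qquad Y = D^{-1}\sum_\nu T_{\sigma\nu}G_{\nu\sigma}B . \]
Let
\[ F = \langle B\rangle - m_{\sigma\sigma} + (z + \Sigma - \zeta)\langle BG_{\sigma\sigma}\rangle . \]
We apply Lemma~\ref{lem:contract} with $\mu = \sigma$, using $\|B\| \le 1/\gamma$, $\Gamma/\gamma \le C$, and $2^n\bar g^2\kappa\theta \le 2\ell D^{-1/40}$ from~\eqref{eq:small}. It shows that $F = \delta(Y) + \mathcal{E}$, where on $\mathcal{A}$
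\[ |\mathcal{E}| \le C\left(\Lambda^2 + \ell^2D^{-1/40}\right). \]
It also shows that~\eqref{eq:derivs} holds with $\epsilon = C\Lambda^2(\Lambda + \ell D^{-1/40})$. Since $|z+\Sigma-\zeta| \le C\ell\gamma$ and $|\langle BG_{\sigma\sigma}\rangle| \le C\ell/\gamma$, we get $|\partial_YF| + |\partial_Y\bar F| \le C\ell\epsilon$. Thus Lemma~\ref{lem:tail} applies with $\varphi = \ell\Lambda^{3/2} + D^{-1/80}$.

The function $F$ is $D^4$-Lipschitz in $\zeta$. Take a union bound over $\sigma$ and over a $D^{-10}$-net of the set~\eqref{eq:zeta}, and discard the complement of $\mathcal{W}$. We may then choose $\zeta = z+\Sigma$, which gives
\[ |m_{\sigma\sigma} - m_B(z + \Sigma - e_\sigma)| \le C\varphi . \]
By~\eqref{eq:bath}, replacing $m_B$ by $m_{sc}$ costs at most $\ell/(D\gamma) \le C\ell\Lambda^2$. Finally, $m_{sc}$ is Lipschitz up to the real axis over $I'$, and $|z + \Sigma - E| \le 2\eta_0$.
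\end{proof}

The equation for $L$ expresses the conservation of probability. For a real function $u$ of the configuration, define the antisymmetric matrix $J_{\mu\nu} = T_{\mu\nu}(u(\nu)-u(\mu))$ and
\[ F_\sigma(u) = \sum_\mu L_{\sigma\mu}\Big( \eta\,u(\mu) + \sum_jg_j^2\,v_{\mu^j}\big(u(\mu) - u(\mu^j)\big) \Big) - u(\sigma)v_\sigma . \]

\begin{lemma}[Kirchhoff's law]\label{lem:kirchhoff} Let $Y = \frac{i}{2D}\sum_{\mu,\nu}J_{\mu\nu}G_{\nu\sigma}\bar G_{\sigma\mu}$. Then $F_\sigma(u) = \delta(Y) + \mathcal{E}$, where on $\mathcal{A}$
\[ |\mathcal{E}| \le C\Lambda\sum_{\mu,\nu}|J_{\mu\nu}|\,T_{\mu\nu}\sqrt{L_{\sigma\mu}L_{\sigma\nu}} + C\ell\,2^n\bar g\kappa\,\theta\sum_{\mu,\nu}|J_{\mu\nu}| . \]
\end{lemma}
\begin{proof} Regard $u$ as a diagonal operator, so that $[H,u]_{\mu\nu} = J_{\mu\nu}W$. Let $Y_0 = -2iY$. The normalized trace of the $(\sigma,\sigma)$ block of the identity
\[ G^*[H,u]\,G = uG - G^*u - 2i\eta\,G^*uG \]
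is
\[ \Tr WY_0 = 2i\Big( u(\sigma)v_\sigma - \eta\sum_\mu u(\mu)L_{\sigma\mu} \Big). \]
Let $d$ be the part of $\dv Y_0$ in which the derivatives fall on the factors $G_{\nu\sigma}$. The divergence is invariant under transposition, and $Y_0^T = -\bar Y_0$ because $J$ is real and antisymmetric. So the remaining part is $-\bar d$, and $\dv Y_0 = 2i\im d$. Lemma~\ref{lem:contract} with $A = \bar G_{\sigma\mu}$ gives
\[ d = -\sum_{\mu,\nu}J_{\mu\nu}T_{\mu\nu}\,m_{\nu\nu}L_{\sigma\mu} \]
up to an error of the stated size. Here we used $D^{-1}|\langle G_{\mu\nu}G_{\nu\sigma}\bar G_{\sigma\mu}\rangle| \le C\Lambda\sqrt{L_{\sigma\mu}L_{\sigma\nu}}$. Hence $\delta(Y_0) = -2iF_\sigma(u)$ up to that error.
\end{proof}

\begin{lemma}\label{lem:two} The probability that $q \le 2$ and one of~\eqref{eq:law1} and~\eqref{eq:law2} fails for some $\sigma,\mu$ is at most $D^{-77}$.
\end{lemma}
\begin{proof} Fix configurations $\sigma$ and $\omega$, and choose
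\[ u(\mu) = (\eta + v\mathcal{L})^{-1}_{\mu\omega} = \int_0^\infty \! e^{-\eta t}\prod_{j=1}^n\frac{1 + \mu_j\omega_j\,e^{-2vg_j^2t}}{2}\,dt . \]
Then $0 \le u \le \theta/v$, $\sum_\mu u(\mu) = 1/\eta$, and
\[ \sum_\mu|u(\mu) - u(\mu^j)| = \frac{2}{\eta + 2vg_j^2}. \]
Together with~\eqref{eq:small}, this gives the key bounds
\begin{equation}\label{eq:current}
\sum_{\mu,\nu}|J_{\mu\nu}|\,T_{\mu\nu} \le \frac nv, \qquad 2^n\bar g\kappa\sum_{\mu,\nu}|J_{\mu\nu}| \le C\,2^n\bar g\kappa\,\frac{n}{\sqrt\eta} \le D^{-1/50}.
\end{equation}
On $\mathcal{A}$, the error in Lemma~\ref{lem:kirchhoff} is therefore at most $C\ell\theta(\Lambda + D^{-1/50})$. Lemma~\ref{lem:contract} with $\|\bar G_{\sigma\mu}\| \le CD\Lambda$ shows that~\eqref{eq:derivs} holds with $\epsilon = C\ell\theta\Lambda^2$. Thus
\[ |\partial_Yv_\mu| \le C\ell\theta\Lambda^2, \qquad |\partial_YL_{\mu\nu}| \le C\ell\theta^2\Lambda, \qquad |\partial_Yq| \le C\ell\theta\Lambda, \]
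and~\eqref{eq:current} gives $|\partial_YF_\sigma(u)| \le C\ell^2\theta^2\Lambda$. The function $F_\sigma(u)$ is real and $\Lambda \le \ell^{-5}$, so Lemma~\ref{lem:tail} applies with $\varphi = \theta/\ell$.

If every $v_\nu$ in $F_\sigma(u)$ is replaced by $v$, the result is exactly $L_{\sigma\omega} - \Theta_{\sigma\omega}$. When $q \le 2$ and~\eqref{eq:law1} holds, this replacement costs at most $C\ell^{-2}n\theta \le C\theta/\ell$ by~\eqref{eq:flat} and~\eqref{eq:current}. Lemma~\ref{lem:one} and a union bound over $\sigma,\omega$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}] Since $\theta$ is decreasing, $\mathcal{S}$ is a rectangle. Choose a product grid in $\mathcal{S}$ of mesh at most $D^{-10}$ which contains the height $\eta_0$ and has at most $D^{21}$ points. By Lemma~\ref{lem:two}, with probability at least $1 - D^{-50}$ the condition $q(z) \le 2$ implies~\eqref{eq:law1} and~\eqref{eq:law2} at every grid point $z$.

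We descend along each vertical line of the grid. At height $\eta_0$ we have $q \le 2$ by Lemma~\ref{lem:large}, \eqref{eq:ward} and $\theta \geq 1/(\eta_0+\Gamma)$. Suppose the two bounds hold at all grid points above $z$. Each point $z'$ in the definition of $q(z)$ lies within $D^{-10}$ of one of them. The functions $v_\mu$, $L_{\mu\nu}$, $\Theta_{\mu\nu}$ and $\theta$ are $D^4$-Lipschitz on $\mathcal{S}$, and $\theta \geq 1$ is decreasing. Hence $q(z) \le 2$, and the induction continues. The same Lipschitz bounds extend the result from the grid to $\mathcal{S}$. They also show that $q \le 2$ throughout $\mathcal{S}$.
\end{proof}

\section{Proof of Relaxation}\label{sec:relax}
\begin{proof}[Proof of Theorem~\ref{thm:relax}] Fix $s > 0$ and let $\eta = sg_j^2$. By~\eqref{eq:Lambda}, $E+i\eta \in \mathcal{S}$ for all $E \in I$ once $D$ is large. On $\Omega$, the event $\mathcal{A}$ then has probability at least $1 - 2D^{-50}$ with respect to $W$.

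We use Lemma~\ref{lem:kirchhoff} with $u(\mu) = \mu_j$. Now $|J_{\mu\nu}| = 2g_j$ if $\nu = \mu^j$, and $J_{\mu\nu} = 0$ otherwise. The Cauchy-Schwarz inequality, \eqref{eq:ward} and~\eqref{eq:small} show that on $\mathcal{A}$
\[ |\mathcal{E}| \le C\Lambda\,g_j^2/\eta + C\ell^{3/2}4^n\kappa\,\Gamma/\eta = o(1). \]
Off $\mathcal{A}$, both $\mathcal{E}$ and $F_\sigma(u)$ are bounded by $D^{10}$. Since $\delta(Y)$ has mean zero by Lemma~\ref{lem:ibp}, the average of $F_\sigma(u)$ over $W$ is $o(1)$. On the other hand, \eqref{eq:flat} and~\eqref{eq:ward} give
\[ F_\sigma(u) = (\eta + 2vg_j^2)\sum_\mu\mu_jL_{\sigma\mu} - v\sigma_j + o(1) \]
with probability at least $1-D^{-50}$. Multiplying by $2^{-n}\sigma_j$ and summing over $\sigma$, we find that on $\Omega$, uniformly in $E \in I$,
\begin{equation}\label{eq:golden}
\eta\,\mathbb{E}_W\tr\left[Z_jGZ_jG^*\right] = \frac{v(E)\,s}{s + 2v(E)} + o(1).
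\end{equation}

Next, define the symmetric probability measure
\[ \pi_D = \ee\frac1N\sum_{\lambda,\lambda'}|\langle\psi_\lambda,Z_j\psi_{\lambda'}\rangle|^2\,\delta_{(\lambda-\lambda')/g_j^2}, \]
where the expectation is over all the randomness. By the residue theorem,
\[ \frac\eta\pi\,\ee\int_\rr\!\tr\left[Z_jGZ_jG^*\right]dE = \int\!\frac{4s^2}{x^2+4s^2}\,\pi_D(dx). \]
We have $\eta\,|\tr Z_jGZ_jG^*| \le \im\tr G$, and $\pi^{-1}\im\tr G$ is a probability density in $E$. By~\eqref{eq:flat}, the energies outside $I$ thus contribute at most $1 - \int_I\rho_{sc} + o(1)$ to the left side. The complement of $\Omega$ contributes $o(1)$ for the same reason. Inserting~\eqref{eq:golden} and letting $I$ increase to $(-2,2)$ gives
\[ \lim_{D\to\infty}\int\!\frac{4s^2}{x^2+4s^2}\,\pi_D(dx) = \int_{-2}^2\!\frac{s}{s+2v(E)}\,\rho_{sc}(E)\,dE \]
for every $s > 0$.

The right side is the same transform of the measure $\pi_\infty$ obtained by mixing centered Cauchy distributions of width $4v(E)$ with weight $\rho_{sc}(E)\,dE$. For symmetric measures, this transform determines the Stieltjes transform on the imaginary axis. Hence $\pi_D \to \pi_\infty$ weakly. The first claim is the convergence of the characteristic functions. The second follows from $\limsup\pi_D(\{0\}) \le \pi_\infty(\{0\}) = 0$.
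\end{proof}

\section{Proof of Eigenfunction Delocalization}\label{sec:deloc}
\begin{proof}[Proof of Theorem~\ref{thm:deloc}] Let $\eta = \ell^{11}/N$. By~\eqref{eq:Lambda} with $j = n$, we have $\Lambda^2 \le 2\ell^{-11}$, so $I + i\eta \subset \mathcal{S}$. We work on $\Omega$ and on the event of Theorem~\ref{thm:law}.

Let $\psi$ be a normalized eigenfunction with eigenvalue $\lambda \in I$, and let $\psi_\sigma \in \mathbb{C}^D$ be its components. The spectral theorem gives
\[ \|\psi_\sigma\|^2 \le \eta D\,v_\sigma(\lambda+i\eta) \le 2\ell^{11}2^{-n}. \]
The reduced density matrix of the chain has entries $\langle\psi_\nu,\psi_\mu\rangle$. Pair the eigenvalue equation
\[ (H_B + e_\mu - \lambda)\psi_\mu = -\sum_{\mu'}T_{\mu\mu'}W\psi_{\mu'} \]
with $\psi_\nu$, and subtract the complex conjugate of the same relation with $\mu$ and $\nu$ exchanged. This yields
\[ |e_\mu - e_\nu|\,|\langle\psi_\nu,\psi_\mu\rangle| \le 2\bar g\max_\sigma\|\psi_\sigma\|^2 . \]
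By~\eqref{eq:sep} and~\eqref{eq:small}, the absolute row sums of the reduced density matrix are at most $(1+2^n\kappa)\max_\sigma\|\psi_\sigma\|^2 \le \ell^{12}2^{-n}$. This proves the first point.

The sum over $\lambda$ in the second point equals $N\eta\,2^{-n}\sum_\sigma v_\sigma(E+i\eta)$. By~\eqref{eq:law1}, the error is at most $C\ell^{11}\cdot\ell\cdot\ell^{-33/4} = C\ell^{15/4}$, which is smaller than $(N\eta)^{2/5} = \ell^{22/5}$.
\end{proof}

\appendix
\section{Proof for the Frozen Spins}\label{sec:frozen}
Here $H_B$ is arbitrary and only the fields are random. As in~\cite{vSW1}, we switch on the couplings one at a time and use that each of them barely moves the spectrum. The stability bound comes from averaging over a field in the complex plane, a device due to Lloyd~\cite{Lloyd}.

\begin{lemma}\label{lem:stab} Let $K_\pm$ be Hermitian matrices of the same size, let $\|A\| \le g$, and set
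\[ K(h) = \begin{pmatrix} K_+ + h & A \\ A^* & K_- - h \end{pmatrix}, \qquad K^0(h) = \begin{pmatrix} K_+ + h & 0 \\ 0 & K_- - h \end{pmatrix}. \]
If the functions $f_h : \rr \to [0,1]$ are $\delta^{-1}$-Lipschitz and depend measurably on $h$, then
\[ \int_\rr\!\|f_h(K(h)) - f_h(K^0(h))\|_2^2\,dh \le \pi g^2/\delta . \]
\end{lemma}
\begin{proof} Let $t > 0$ and let $x$ be a unit vector in the upper block. The function
\[ \phi(h) = \langle e^{-itK_+}x,\,e^{-it(K(h)-h)}x\rangle \]
is analytic and bounded by one for $\im h \geq 0$. At $h = iR$ the lower block is damped at rate $2R$, so the lower component of the evolved vector has norm at most $g/(2R)$ at all times. Duhamel's formula gives $|1 - \phi(iR)| \le tg^2/(2R)$. The Poisson integral formula at $iR$ and monotone convergence as $R \to \infty$ then show that
\[ \int_\rr\!(1 - \re\phi(h))\,dh \le \pi tg^2/2 . \]
The lower block is treated in the same way. Averaging over a basis, we obtain
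\[ \int\! dh\int\!\big(1 - \cos t(\lambda-\lambda')\big)\,p_h(d\lambda,d\lambda') \le \pi tg^2/2, \]
where $p_h(A_1\times A_2) = \tr\left[1_{A_1}(K(h))\,1_{A_2}(K^0(h))\right]$. Integrate against $\delta e^{-\delta t}dt$ and use
\[ |f_h(\lambda) - f_h(\lambda')|^2 \le \frac{2(\lambda-\lambda')^2}{(\lambda-\lambda')^2+\delta^2} \]
to conclude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}] For $\omega \in \{\pm1\}^{n-m}$, let $K_m^\omega$ be the compression of $H - \sum_{i>m}h_iZ_i$ to the subspace on which the last $n-m$ spins equal $\omega$. It has dimension $N_m = D2^m$, and $K_n = H$. It is of the form in Lemma~\ref{lem:stab}, with $h = h_m$, $A = g_mX_0$, and $K_\pm = K_{m-1}^{\pm\omega}$ independent of $h_m$.

The numbers $\delta_m = g_m/\sqrt{N_m}$ decrease in $m$. Put
\[ \chi_m^{\pm\omega}(x) = \left(1 - \operatorname{dist}(x,\operatorname{spec}K_{m-1}^{\pm\omega})/\delta_m\right)_+ . \]
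Starting from $f_{j-1}^{+\omega} = 1$ and $f_{j-1}^{-\omega} = 0$, define for $j \le m \le n$
\[ f_m^\omega(x) = \max_\pm\,\min\left\{f_{m-1}^{\pm\omega}(x\mp h_m),\ \chi_m^{\pm\omega}(x\mp h_m)\right\}. \]
By induction, $f_m^\omega$ takes values in $[0,1]$ and is $\delta_m^{-1}$-Lipschitz. Let $\Pi_m = \bigoplus_\omega f_m^\omega(K_m^\omega)$. Then $\Pi_{j-1} = (1+Z_j)/2$, while $\Pi_n$ is a function of $H$.

If $\lambda \in \operatorname{spec}K_{m-1}^{\pm\omega}$, then
\[ |f_m^\omega(\lambda\pm h_m) - f_{m-1}^{\pm\omega}(\lambda)| \le \chi_m^{\mp\omega}(\lambda\pm2h_m). \]
The square of the right side has integral at most $N_m\delta_m$ over $h_m$. This compares $\Pi_{m-1}$ with $f_m^\omega$ applied to the decoupled matrix, and Lemma~\ref{lem:stab} compares the latter with $\Pi_m$. Since the density of $h_m$ is at most $\ell^3$,
\[ \ee\|\Pi_m - \Pi_{m-1}\|_2^2 \le C\ell^3\left(N_m\delta_m + g_m^2/\delta_m\right) = 2C\ell^3\gs_m^{1/2}. \]
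By the triangle inequality, $\widehat Z = 2\Pi_n - 1$ satisfies $\ee\|\widehat Z - Z_j\|_2^2 \le C\ell^3\big(\sum_{m\geq j}\gs_m^{1/4}\big)^2$. Since $\widehat Z$ is a function of $H$, we have $\|Z_j(t) - Z_j\|_2 \le 2\|\widehat Z - Z_j\|_2$ for all $t$. Moreover, $N^{-1}\sum_\lambda(1 - \langle\psi_\lambda,Z_j\psi_\lambda\rangle^2)$ is the squared distance of $Z_j$ from the operators that are diagonal in the eigenbasis, and $\widehat Z$ is one of them.
\end{proof}

\end{document}
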